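\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ra}{\rightarrow}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Bott-Chern Forms of Projectively Flat Bundles: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

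\begin{abstract}
Consider an exact sequence $0\ra\ov S\ra\ov E\ra\ov Q\ra0$ in which $\ov E$ is
a projectively flat hermitian bundle and $S$, $Q$ carry the induced metrics.
Tamvakis determined its Bott-Chern forms for all characteristic classes. We
derive his formulas from the defining axioms, by means of a binomial expansion
with three terms and one elementary integral. His presentation of the Arakelov
Chow ring of the grassmannian follows.
\end{abstract}

\section{Introduction}

In the arithmetic intersection theory of Gillet and Soul\'e [GS1], [GS2], a
vector bundle acquires Chern classes once it is given a hermitian metric at
infinity. For an exact sequence of hermitian bundles
\begin{equation}
\label{seq}
\ov\E:\ 0\ra\ov S\ra\ov E\ra\ov Q\ra0
\end{equation}
the Whitney sum formula then has a correction term, the {\em Bott-Chern form}.
There is such a form $\wt\phi(\ov\E)$ for each characteristic class $\phi$.
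These forms go back to [BC], and were characterized by three axioms in [BiGS]
and [GS2].

Suppose that $S$ and $Q$ have the induced metrics. Gillet and Soul\'e [GS2]
found the Bott-Chern forms of the Chern classes for the tautological sequence
on projective space, and Maillot [Ma] did the same on grassmannians. The main
result of Tamvakis [T] is the calculation of $\wt\phi(\ov\E)$ for {\em every}
$\phi$, on any complex manifold, when $\ov E$ is projectively flat. Later
Mourougane [Mo] treated the total Chern class of the relative Euler sequence.
Pingali and Takhtajan [PT] simplified his calculation, and allowed any $\ov E$
provided that $S$ has rank one.

The proof in [T], like those in [Mo] and [PT], depends on the homotopy formula
of Bott and Chern, recast by Cowen [C]. To obtain that formula one proves a
double transgression identity for polarized invariant polynomials, finds the
curvature of a degenerating family of metrics or connections, and makes a
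divergent integral converge by removing a term which must be shown to be
closed. Later accounts are in [Mo], \S1 and [A], \S3. After evaluating the
formula on power sums, [T] reaches the other classes through a product rule for
Bott-Chern forms. The Chern classes require in addition Newton's identity, a
reduction to $\ov E=\ov L^{\oplus n}$, a formula for twisting by a line bundle,
and a summation identity of Spie{\ss} [Sp] for harmonic numbers.

Our purpose is to prove the same result without any of these steps. We use the
deformation of $\ov\E$ over $\PP^1$ by which Bott-Chern forms are shown to be
unique in [BiGS] and [GS2]. The point is that, with the most obvious metric,
the characteristic forms of the deformed bundle $\ov F$ can be written down.
Its curvature is the sum of a scalar $\omega$ and two {\em commuting} matrices.
All positive powers of the first have trace zero, and the second has cube zero.
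It follows that the power sums of $K_F-\omega$ are multiples of the area form
of $\PP^1$. Their products therefore vanish, and all $\phi$ are dealt with at
once.

The deformation itself is not new. Burgos Gil and Li\c{t}canu [BL] also use it,
and meet harmonic numbers in a different problem, concerning the Koszul complex
of a line bundle. The idea of working with power sums is taken from [T], and
the generating series of the harmonic numbers appears in both [T] and [Mo]. We
have not found the calculation in Proposition \ref{key} below in the
literature. The homotopy formula, which holds for arbitrary $\ov E$, is neither
used nor reproved here.

The plan is as follows. Sections \ref{inv} and \ref{herm} fix notation and
recall the definitions. The deformation is described in \S\ref{def}, and the
formula for a general $\phi$ is proved in \S\ref{main}. In \S\ref{explicit} we
read off the explicit formulas of [T], and \S\ref{grass} contains the
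application to the arithmetic grassmannian.

\section{Invariant polynomials and power sums}
\label{inv}

Let $I(n)$ be the ring of polynomial functions on $M_n(\C)$ which are invariant
under conjugation. Restriction to diagonal matrices identifies it with the ring
of symmetric polynomials in $x=(x_1,\ldots,x_n)$. It is generated by the power
sums $p_k=\sum_i x_i^k$, $k\geq1$, which correspond to the functions
$M\mapsto\Tr M^k$.

Let $w$ be a further variable. For $\phi\in I(n)$, the polynomial
$\phi(w+x_1,\ldots,w+x_n)$ is symmetric in $x$, so we may write
\begin{equation}
\label{expand}
\phi(w+x_1,\ldots,w+x_n)=\phi_0(w)+\sum_{k\geq1}\phi_k(w)\,p_k(x)+\cdots,
\end{equation}
where $\phi_0(w)=\phi(w,\ldots,w)$, and each omitted term is a polynomial in
$w$ times a product of two or more of $p_1(x),p_2(x),\ldots$ We allow $k>n$, so
the $\phi_k$ are not unique; any choice will do. As an identity between
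invariant polynomials, (\ref{expand}) remains true when $w$ is replaced by an
even differential form and $x$ by a matrix of even forms.

The {\em harmonic numbers} are $\cH_k=1+\frac12+\cdots+\frac1k$, with
$\cH_0=0$. Multiplying the series for $-\log(1-u)$ by the geometric series
gives
\begin{equation}
\label{gen}
\sum_{k\geq0}\cH_ku^k=-\frac{\log(1-u)}{1-u}.
\end{equation}

\section{Hermitian geometry of an extension}
\label{herm}

Let $X$ be a complex manifold, and let $\wt A(X)$ denote the space
$\bigoplus_pA^{p,p}(X)$ of smooth forms, taken modulo
$\mathrm{Im}\,\partial+\mathrm{Im}\,\dbar$. Put $\kappa=\frac{i}{2\pi}$ and
$dd^c=\kappa\,\partial\dbar$. For a holomorphic hermitian bundle $\ov E$ of
rank $n$, with hermitian holomorphic connection $D_E$, we set
$K_E=\kappa D_E^2$ and $\phi(\ov E)=\phi(K_E)$. In particular
$p_k(\ov E)=\Tr K_E^k$, and $p_0(\ov E)$ is the rank. Direct sums are always
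orthogonal.

The Bott-Chern forms are defined as the unique assignment of a class
$\wt\phi(\ov\E)\in\wt A(X)$ to each exact sequence of hermitian bundles
(\ref{seq}) with the following properties ([BiGS], Theorem 1.29 and [GS2],
Theorem 1.2.2):

\smallskip\noindent
(i) $dd^c\wt\phi(\ov\E)=\phi(\ov S\oplus\ov Q)-\phi(\ov E)$;

\noindent
(ii) $\wt\phi$ commutes with pullback by holomorphic maps;

\noindent
(iii) $\wt\phi$ vanishes on the split sequence
$0\ra\ov S\ra\ov S\oplus\ov Q\ra\ov Q\ra0$.

\smallskip
From now on the metrics on $S$ and $Q$ are induced from $E$. Identify $E$ with
$S\oplus Q$ as a smooth hermitian bundle, and let $\nabla=D_S\oplus D_Q$. Then
\begin{equation}
\label{conn}
D_E=\nabla+\alpha+\beta,\qquad
\alpha\in A^{0,1}(X,\Hom(Q,S)),\quad\beta=-\alpha^*,
\end{equation}
where $\beta$ is the second fundamental form and $\dbar\alpha=0$ (see [D],
\S V.14). Conversely, given $\ov S$, $\ov Q$ and any $\dbar$-closed $\alpha$,
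the operator $\dbar+\alpha$ is a holomorphic structure on $S\oplus Q$: locally
$\alpha=\dbar g$, and then $\dbar+\alpha=(1+g)^{-1}\circ\dbar\circ(1+g)$. With
the orthogonal sum metric this gives a sequence (\ref{seq}) satisfying
(\ref{conn}), which is split if $\alpha=0$.

We regard $\alpha$ and $\beta$ as forms with values in $\End(S\oplus Q)$, so
that $\alpha^2=\beta^2=0$. Squaring (\ref{conn}) gives the usual equation
\begin{equation}
\label{gauss}
K_E=K_{S\oplus Q}+\kappa(\alpha\beta+\beta\alpha)
+\kappa(\nabla\alpha+\nabla\beta).
\end{equation}
The first two terms on the right are block diagonal, while $\nabla\alpha$ and
$\nabla\beta$ occupy the two off-diagonal blocks.

\section{Deforming $\ov\E$ over the projective line}
\label{def}

Let $z$ be the coordinate on $\PP^1$, and put
\[
t=\frac{|z|^2}{1+|z|^2},\qquad
\mu=\kappa\,\frac{dz\wedge d\ov z}{(1+|z|^2)^2}=dt\wedge\frac{d\arg z}{2\pi}.
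\]
Give $\cO(1)$ the Fubini-Study metric, whose first Chern form is $\mu$. Let
$\sigma$ be a holomorphic section with $|\sigma|^2=1/(1+|z|^2)$, and let
$\sigma^*$ be the adjoint smooth section of $\cO(-1)$. Their covariant
derivatives are
\[
\theta=-\frac{\ov z\,dz}{1+|z|^2}\,\sigma\qquad\mbox{and}\qquad
\theta^*=-\frac{z\,d\ov z}{1+|z|^2}\,\sigma^*,
\]
so that
\begin{equation}
\label{fs}
\sigma\sigma^*=1-t,\qquad\kappa\,\theta\,\theta^*=t\mu.
\end{equation}

On $X\times\PP^1$ the $\dbar$-closed form $\sigma\alpha$, with values in
$\Hom(Q(-1),S)$, defines as in \S\ref{herm} a sequence
\[
\ov\F:\ 0\ra\ov S\ra\ov F\ra\ov Q(-1)\ra0
\]
(we omit pullbacks from the notation). Since $|\sigma(0)|=1$ and
$\sigma(\infty)=0$, it restricts to $\ov\E$ at $z=0$ and to a split sequence at
$z=\infty$. The next statement is the standard uniqueness argument of [BiGS]
and [GS2], which we repeat for completeness.

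\begin{prop}
\label{p1}
In $\wt A(X)$ we have
$\displaystyle\wt\phi(\ov\E)=-\int_{\PP^1}\phi(\ov F)\log|z|^2$.
\end{prop}
\pf Let $\eta$ be a form representing $\wt\phi(\ov\F)$. Integration over
$\PP^1$ against $\log|z|^2$ commutes with $\partial_X$ and $\dbar_X$, so modulo
their images only the term $\kappa\,\partial_z\dbar_z\eta$ of $dd^c\eta$
contributes. Hence the equation $dd^c\log|z|^2=\delta_0-\delta_\infty$ and
axioms (ii), (iii) give
\[
\int_{\PP^1}(dd^c\eta)\log|z|^2=\eta|_{z=0}-\eta|_{z=\infty}=\wt\phi(\ov\E)
\]
in $\wt A(X)$. By axiom (i),
$dd^c\eta=\phi(\ov S\oplus\ov Q(-1))-\phi(\ov F)$. The first term has the form
$\gamma+\gamma'\mu$, with $\gamma,\gamma'$ pulled back from $X$. It contributes
nothing, because $z\mapsto1/z$ preserves $\mu$ and changes the sign of
$\log|z|^2$. \eop

\section{$0\ra\ov S\ra\ov E\ra\ov Q\ra0$ with $\ov E$ projectively flat}
\label{main}

Assume now that $\ov E$ is {\em projectively flat}, that is,
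$K_E=\omega\,\mathrm{Id}$ for a $(1,1)$-form $\omega$. Then
$c_1(\ov E)=n\omega$, so $\omega$ is closed. We write $\omega$ for
$\omega\,\mathrm{Id}$ and introduce the closed forms
\[
q_k=\Tr(K_Q-\omega)^k=\sum_{j=0}^k\binom kj(-\omega)^{k-j}p_j(\ov Q)
\qquad(k\geq0).
\]

\begin{prop}
\label{key}
For every $k\geq1$,
\[
\Tr(K_{S\oplus Q}-\omega)^k=0\qquad\mbox{and}\qquad
\Tr(K_F-\omega)^k=-k^2\,t^{k-1}q_{k-1}\,\mu.
\]
\end{prop}
\pf Let $N=K_{S\oplus Q}-\omega$ and let $P$ be the projection onto the second
summand, so that $q_k=\Tr(PN^k)$. As $K_E=\omega$, equation (\ref{gauss}) says
that
\[
\nabla\alpha=\nabla\beta=0,\qquad N=-\kappa(\alpha\beta+\beta\alpha).
\]
Thus $N^k=(-\kappa)^k\big((\alpha\beta)^k+(\beta\alpha)^k\big)$. The entries of
$\alpha$ and $\beta$ are $1$-forms, so
$\Tr(\alpha\beta)^k=-\Tr(\beta\alpha)^k$. Therefore $\Tr N^k=0$, which is the
first assertion.

Next apply (\ref{gauss}) to $\ov\F$. The curvature of $\ov S\oplus\ov Q(-1)$ is
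$\omega+N-\mu P$, and $\alpha,\beta$ are replaced by
$\sigma\alpha,\sigma^*\beta$. By (\ref{fs}) the quadratic term is $-(1-t)N$, so
\[
K_F-\omega=tN+R,\qquad\mbox{where}\quad
R=-\mu P+\kappa(\theta\alpha+\theta^*\beta).
\]
We have $N\alpha=-\kappa\,\alpha\beta\alpha=\alpha N$, likewise
$N\beta=\beta N$, and $NP=PN$. Hence $N$ commutes with $R$. Every term of $R$
contains $dz$ or $d\ov z$, so $R^3=0$ and
\[
R^2=\kappa^2(\theta\alpha\,\theta^*\beta+\theta^*\beta\,\theta\alpha)
=t\mu\,\kappa(\beta\alpha-\alpha\beta)=t\mu\,(1-2P)N.
\]
Off-diagonal blocks do not contribute to a trace, and the binomial theorem
gives
\begin{align*}
\Tr(tN+R)^k
&=t^k\Tr N^k+k\,t^{k-1}\Tr(RN^{k-1})+\binom k2t^{k-2}\Tr(R^2N^{k-2})\\
&=0-k\,t^{k-1}q_{k-1}\,\mu-k(k-1)\,t^{k-1}q_{k-1}\,\mu,
\end{align*}
the last term being absent when $k=1$. \eop

\begin{thm}
\label{general}
Let $\ov\E$ be an exact sequence {\em(\ref{seq})} on a complex manifold $X$,
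with $K_E=\omega\,\mathrm{Id}$ and with the induced metrics on $S$ and $Q$. Let
$\phi\in I(n)$ be expanded as in {\em(\ref{expand})}. Then
$\phi(\ov S\oplus\ov Q)=\phi(\ov E)$ as differential forms, and
$\wt\phi(\ov\E)$ is the class of the closed form
\[
\sum_{k\geq1}k\,\cH_{k-1}\,\phi_k(\omega)\,\Tr(K_Q-\omega)^{k-1}.
\]
\end{thm}
\pf Put $w=\omega$ in (\ref{expand}) and use Proposition \ref{key}. Taking
$x=K_{S\oplus Q}-\omega$ gives
$\phi(\ov S\oplus\ov Q)=\phi_0(\omega)=\phi(\ov E)$. Taking $x=K_F-\omega$
gives
\[
\phi(\ov F)=\phi_0(\omega)-\sum_{k\geq1}k^2\,t^{k-1}\phi_k(\omega)\,q_{k-1}\,\mu,
\]
since the omitted terms are divisible by $\mu^2=0$. Insert this in Proposition
\ref{p1}. It remains to see that
$\int_{\PP^1}k\,t^{k-1}\log|z|^2\,\mu=\cH_{k-1}$. We have $|z|^2=t/(1-t)$ and
$\int_{\PP^1}\log|z|^2\,\mu=0$, so the integral equals
\[
\int_0^1\log\frac t{1-t}\;d(t^k-t)=\int_0^1\frac{t-t^k}{t(1-t)}\,dt
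=\sum_{j=1}^{k-1}\int_0^1t^{j-1}\,dt=\cH_{k-1}.
\]
\eop

\section{Calculations for power sums and Chern classes}
\label{explicit}

We keep the hypotheses of Theorem \ref{general}. To put the answer in the form
given in [T], \S\S5--6, we only have to expand a logarithm. Let
$c=\sum_kc_k=\prod_i(1+x_i)$ be the total Chern class. For a partition
$\lambda=(\lambda_1,\ldots,\lambda_m)$ with positive parts, put
$p_\lambda=\prod_ip_{\lambda_i}$ and $|\lambda|=\sum_i\lambda_i$.

\begin{thm}
\label{formulas}
The Bott-Chern form of the total Chern class is
\begin{equation}
\label{total}
\wt c(\ov\E)=(1+\omega)^n\,\Tr\frac{\log(1+\omega)-\log(1+K_Q)}{1+K_Q}.
\end{equation}
Moreover,
\begin{align}
\wt{p_{k+1}}(\ov\E)&=(k+1)\Big(\cH_k\,p_k(\ov Q)
-\sum_{i=1}^k\frac{\omega^i}{i}\,p_{k-i}(\ov Q)\Big),\label{pk}\\
\wt{c_{k+1}}(\ov\E)&=\sum_{i=0}^k(-1)^{k-i}\binom ni
(\cH_n-\cH_{n-i}+\cH_{k-i})\,\omega^i\,p_{k-i}(\ov Q),\label{ck}\\
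\wt{p_\lambda}(\ov\E)&=n^{m-1}\sum_{i=1}^m
\omega^{|\lambda|-\lambda_i}\,\wt{p_{\lambda_i}}(\ov\E).\label{pl}
\end{align}
Here $k\geq0$ is arbitrary in {\em(\ref{pk})}. In {\em(\ref{ck})} we take
$0\leq k\leq n$, so that $\cH_{n-i}$ is defined; note that $c_{k+1}=0$ for
$k\geq n$.
\end{thm}
\pf Theorem \ref{general} applies to symmetric power series, one degree at a
time. Take
\[
\ell=\log c=\sum_{k\geq1}\frac{(-1)^{k-1}}k\,p_k.
\]
From $1+w+x_i=(1+w)\big(1+\frac{x_i}{1+w}\big)$ we read off
$\ell_0(w)=n\log(1+w)$ and $k\,\ell_k(w)=(-1)^{k-1}(1+w)^{-k}$. So Theorem
\ref{general} and (\ref{gen}) give
\begin{equation}
\label{ell}
\wt\ell(\ov\E)=\frac1{1+\omega}\Tr\sum_{j\geq0}\cH_j
\Big(\frac{\omega-K_Q}{1+\omega}\Big)^j
=\Tr\frac{\log(1+\omega)-\log(1+K_Q)}{1+K_Q}.
\end{equation}
The expansion (\ref{expand}) of $c=e^\ell$ is
$(1+w)^n\big(1+\sum_{k\geq1}\ell_k(w)p_k(x)+\cdots\big)$. Hence
$\wt c(\ov\E)=(1+\omega)^n\,\wt\ell(\ov\E)$, which is (\ref{total}).

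By (\ref{gen}) again, the right hand side of (\ref{ell}) equals
\[
\sum_{j\geq0}(-1)^j\big(\log(1+\omega)+\cH_j\big)\,p_j(\ov Q).
\]
Taking its component of type $(k,k)$ gives (\ref{pk}). Multiplying first by
$(1+\omega)^n$ gives (\ref{ck}), because the coefficient of $w^i$ in
$(1+w)^n\log(1+w)$ is
\[
\frac d{d\nu}\binom\nu i\Big|_{\nu=n}=\binom ni(\cH_n-\cH_{n-i})
\qquad(0\leq i\leq n).
\]

Finally, multiply together the expansions (\ref{expand}) of the
$p_{\lambda_i}$, whose constant terms are $nw^{\lambda_i}$. This gives
$(p_\lambda)_k(w)=n^{m-1}\sum_iw^{|\lambda|-\lambda_i}(p_{\lambda_i})_k(w)$ for
$k\geq1$, and (\ref{pl}) follows from Theorem \ref{general}. \eop

Setting $\omega=0$, we obtain

\begin{cor}
\label{flat}
If $\ov E$ is flat, then $\wt{p_k}(\ov\E)=k\,\cH_{k-1}\,p_{k-1}(\ov Q)$ for
$k\geq1$, and $\wt{p_\lambda}(\ov\E)=0$ whenever $\lambda$ has at least two
parts. Also
\[
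\wt c(\ov\E)=\sum_{j\geq0}(-1)^j\,\cH_j\,p_j(\ov Q)
=-\Tr\frac{\log(1+K_Q)}{1+K_Q}.
\]
\end{cor}

\section{The Arakelov Chow ring of the grassmannian}
\label{grass}

We close by recalling how Corollary \ref{flat} leads to the presentation in
[T], \S8. The deduction is that of [Ma] and [T], and we claim no novelty for
it.

Let $G$ be the grassmannian of $r$-planes in $n$-space over $\Spec\Z$, and put
$s=n-r$. Let $\ov\E$ be its tautological sequence, with metrics induced from
the standard one on $\C^n$, and give $G(\C)$ the K\"ahler form $c_1(\ov Q)$.
Let
\[
\Lambda=\Z[x_1,\ldots,x_r,y_1,\ldots,y_s]^{S_r\times S_s},
\]
and let $J$ be the ideal generated by the components of positive degree of
$\prod_i(1+x_i)\prod_j(1+y_j)$. We need three known facts.

\smallskip\noindent
(a) Viewing the $x_i$ and $y_j$ as Chern roots of $S$ and $Q$ identifies
$\Lambda/J$ with $CH(G)$ ([F], Example 14.6.6). In the same way the Chern forms
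identify $B=(\Lambda/J)\otimes\R$ with the ring of real harmonic forms on
$G(\C)$.

\noindent
(b) The Arakelov Chow ring $CH(\ov G)$ contains the arithmetic Chern classes of
$\ov S$ and $\ov Q$, and there is an exact sequence
\[
0\longrightarrow B\stackrel a\longrightarrow CH(\ov G)
\stackrel\zeta\longrightarrow CH(G)\longrightarrow0
\]
in which $\zeta$ is a ring homomorphism and $a(B)$ has square zero. For $V=S$
or $Q$ we have $\zeta(\wh c_k(\ov V))=c_k(V)$ and
$\wh c_k(\ov V)\,a(b)=a(c_k(\ov V)\,b)$ ([GS1], \S5.1 and [Ma], \S4).

\noindent
(c) The arithmetic Whitney formula [GS2] reads
$\wh c(\ov S)\,\wh c(\ov Q)=1+a(\wt c(\ov\E))$.

\smallskip
Let $\wh\Lambda$ be a copy of $\Lambda$ in variables $\wh x_i$, $\wh y_j$. Make
$\wh\Lambda\oplus B$ into a ring in which $B$ is an ideal of square zero, with
$\wh\Lambda$ acting on $B$ by removing the hats. Let $\mathcal A$ be the
quotient of this ring by the relations obtained by equating coefficients of $v$
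in
\begin{equation}
\label{rel}
\prod_i(1+\wh x_iv)\prod_j(1+\wh y_jv)\,
\Big(1+v\sum_j\frac{\log(1+y_jv)}{1+y_jv}\Big)=1.
\end{equation}
Here the sum over $j$ is first expanded as a power series in $v$, and its
coefficients are then regarded as elements of the summand $B$.

\begin{thm}
There is a unique ring isomorphism $\Phi:\mathcal A\ra CH(\ov G)$ which agrees
with $a$ on $B$ and takes the $k$-th elementary symmetric polynomials in the
$\wh x_i$ and in the $\wh y_j$ to $\wh c_k(\ov S)$ and $\wh c_k(\ov Q)$,
respectively.
\end{thm}
\pf These elementary symmetric polynomials generate $\wh\Lambda$ freely, so by
(b) the conditions define a unique ring homomorphism on $\wh\Lambda\oplus B$.
Since $a(B)$ has square zero, (c) may be written as
\[
\wh c(\ov S)\,\wh c(\ov Q)\big(1-a(\wt c(\ov\E))\big)=1.
\]
By Corollary \ref{flat}, the homogeneous components of this equation are the
images of the relations (\ref{rel}). So $\Phi$ is well defined on $\mathcal A$.
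By (b) it maps the image of $B$ isomorphically onto $\mathrm{Ker}\,\zeta$. The
induced map on the quotients is the isomorphism $\Lambda/J\ra CH(G)$ of (a).
Hence $\Phi$ is bijective. \eop

\end{document}
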